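\documentclass[10pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm}

\newtheoremstyle{slanted}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{slanted}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\sq[1]{#1^{\{2\}}}
\newcommand\one{\mathbf{1}}
\newcommand\cS{\mathcal{S}}
\newcommand\cA{\mathcal{A}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\begin{center}
{\Large Closed Walks in Symmetric Squares}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Audenaert, Godsil, Royle and Rudolph proved that cospectral strongly
regular graphs have cospectral \textsl{symmetric squares}. We give a
short proof, which counts closed walks by multiplying out a power of
the difference of two linear maps. It needs no determinant identities,
generating functions, equitable partitions or Krein parameters.
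\end{abstract}

\section{Introduction}

The \textsl{symmetric square} $\sq X$ of a graph $X$ records the moves
of two identical tokens that slide along edges, one at a time, and may
not share a vertex. Its vertices are the $2$-subsets of $V(X)$, with
$\{x,y\}$ joined to $\{z,y\}$ whenever $x$ and $z$ are adjacent in $X$.
For example, the symmetric square of a $4$-cycle is $K_{2,4}$. Rudolph
\cite{Rud} proposed using the spectrum of this graph, and of its
analogues with more tokens, as an isomorphism invariant.

The invariant separates some pairs of cospectral graphs. The main
theorem of Audenaert, Godsil, Royle and Rudolph \cite{AGRR} is that it
never separates two cospectral strongly regular graphs. Our purpose is
to give a simpler proof of this (Theorem~\ref{thm:main}).

The proof in \cite{AGRR}, which is the only earlier one we know, obtains
$\sq X$ from the Cartesian square of $X$ by deleting the diagonal and
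passing to a quotient. The deletion is controlled by a determinant
identity for walk-generating functions, together with the Krein
parameters of $X$. A lemma on equitable partitions transfers the result
to the quotient, and a further argument finds the spectrum of the
quotient of the whole Cartesian square.

We work instead with two linear maps on symmetric matrices, one sending
$M$ to $AM+MA$, where $A$ is the adjacency matrix of $X$, and one
extracting the diagonal of $M$. The closed walks of length $m$ in
$\sq X$ are counted by the trace of an $m$-th power formed from these
maps. When we multiply out the power, the trace of each term can be read
off.

Several ingredients are borrowed. From \cite{AGRR} we keep the
observation that walks between diagonal vertices of the Cartesian square
are counted by Schur products, which strong regularity controls. The
symmetrised eigenvectors used below also appear there, and our
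Lemma~\ref{lem:B} restates their construction of $\sq X$ in terms of
matrices. In physics the map $M\mapsto AM+MA$ is familiar, up to sign,
as the Hamiltonian of two free bosons; see Gamble et al.\ \cite{GFZJC}.
What we add is the direct expansion in Section~\ref{sec:trace}, which
takes the place of the machinery just described. No result from these
papers is assumed.

Traces of powers were used in this subject by Alzaga, Iglesias and
Pignol \cite{AIP}. They showed that graphs not distinguished by the
$2k$-dimensional Weisfeiler--Leman algorithm have cospectral symmetric
$k$-th powers. Barghi and Ponomarenko \cite{BP} obtained a related result
using extensions of coherent configurations. Neither result contains the
theorem of \cite{AGRR}. For $k=2$ their hypotheses force equal numbers of
$4$-cliques, which excludes the pair formed by the Shrikhande graph and
the $4\times4$ rook's graph.

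The proof occupies Sections \ref{sec:prelim} to \ref{sec:trace}. The last
two sections are not needed for it. They show that the same expansion
yields the extensions of the theorem given in \cite{AGRR}, and a little
more.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $X$ is a simple graph on $v\ge2$ vertices, with adjacency
matrix $A$ and eigenvalues $\theta_1,\ldots,\theta_v$, and $B$ is the
adjacency matrix of $\sq X$. Adjacency is written $x\sim y$, the all-ones
matrix is $J$, and $M\circ N$ is the entrywise or \textsl{Schur} product.

We use three standard facts about traces. The trace of a product is
unchanged by a cyclic shift of its factors. If the image of a linear map
lies in a subspace, then the map has the same trace as its restriction
to that subspace. Finally, by Newton's identities, two real matrices of
the same order are cospectral if and only if their $m$-th powers have
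equal traces for all $m\ge1$.

We call $X$ \textsl{strongly regular} with parameters $(v,k;a,c)$ if it
is regular of valency $k$, where $0<k<v-1$, and
\[
A^2=kI+aA+c(J-I-A).
\]
The spectrum of such a graph determines its parameters, because
\[
\tr A^2=vk,\qquad \tr A^3=vka,\qquad k^2=k+ak+c(v-1-k).
\]
The equation for $A^2$, together with
\[
AJ=JA=kJ,\quad J^2=vJ,\quad I\circ I=I,\quad A\circ A=A,\quad
I\circ A=0,\quad J\circ M=M,
\]
lets us multiply linear combinations of $I$, $A$ and $J$, in either
sense, knowing only the parameters. Since
$\tr(\alpha I+\beta A+\gamma J)=(\alpha+\gamma)v$, this gives the
following.

\begin{lemma}
\label{lem:srg}
Fix an expression formed from $I$ and $A$ by linear combinations,
ordinary products and Schur products. If $X$ is strongly regular, the
trace of this expression depends only on the parameters of $X$.\qed
\end{lemma}

In particular, two strongly regular graphs are cospectral if and only if
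they have the same parameters.

\section{Encoding the Symmetric Square}

Let $\cS$ be the space of real symmetric matrices with rows and columns
indexed by $V(X)$. Define linear maps $H$ and $D$ from $\cS$ to itself by
\[
H(M)=AM+MA,\qquad D(M)=I\circ M.
\]
Let $\cS_0$ consist of the matrices in $\cS$ with zero diagonal. We
regard a matrix $M$ in $\cS_0$ as the function on the vertices of $\sq X$
that takes the value $M_{x,y}$ at $\{x,y\}$.

\begin{lemma}
\label{lem:B}
The map $H-DH$ sends $\cS$ into $\cS_0$, and acts on $\cS_0$ as $B$.
Hence $\tr B^m=\tr(H-DH)^m$ for all $m\ge1$.
\end{lemma}

\begin{proof}
The effect of $H-DH$ is to apply $H$ and then erase the diagonal, so its
image lies in $\cS_0$. If $M\in\cS_0$ and $x\ne y$, then
\[
H(M)_{x,y}=\sum_{z\sim x}M_{z,y}+\sum_{z\sim y}M_{x,z}.
\]
The terms $M_{y,y}$ and $M_{x,x}$, if present, are zero. The others are
the values of $M$ at the neighbours of $\{x,y\}$, each taken once.
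\end{proof}

\section{Expanding the Trace}
\label{sec:trace}

For $r\ge1$, put
\[
W_r=\sum_{i=0}^r\binom ri\, A^i\circ A^{r-i}.
\]
The next result holds for every graph.

\begin{theorem}
\label{thm:trace}
If $m\ge1$, then
\[
\tr B^m=\sum_{i\le j}(\theta_i+\theta_j)^m
   +\sum(-1)^d\,r_d\,\tr(W_{r_1}\cdots W_{r_d}),
\]
where the second sum runs over all sequences $(r_1,\ldots,r_d)$ of
positive integers with sum $m$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:B}, we may multiply out $(H-DH)^m$ and add the traces
of its $2^m$ terms.

One term is $H^m$. Let $z_1,\ldots,z_v$ be a basis of $\mathbb{R}^v$ with
$Az_i=\theta_iz_i$. The matrices $z_iz_j^T+z_jz_i^T$ with $i\le j$ form a
basis of $\cS$, and they are eigenvectors of $H$ with eigenvalues
$\theta_i+\theta_j$. So $\tr H^m$ is the first sum.

Every other term contains $D$. Moving the factors $H$ that precede the
first $D$ to the right-hand end preserves the trace, and leaves
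\begin{equation}
\label{eq:word}
(-1)^d\,DH^{r_1}\cdots DH^{r_d},
\end{equation}
where the $r_i$ are positive and sum to $m$. Exactly $r_d$ terms lead to
this product, since the number of factors moved can be any of
$0,\ldots,r_d-1$.

The image of \eqref{eq:word} consists of diagonal matrices, so we may
compute its trace on these. Left and right multiplication by $A$ commute,
whence $H^r(M)=\sum_i\binom ri A^iMA^{r-i}$. If $M$ is diagonal, with the
vector $u$ as its diagonal, then
\[
H^r(M)_{x,x}=\sum_{i=0}^r\binom ri\sum_y (A^i)_{x,y}\,u_y\,(A^{r-i})_{y,x}
   =(W_ru)_x.
\]
Thus $DH^r$ acts on diagonal matrices as $W_r$, and the trace of
\eqref{eq:word} is $(-1)^d\tr(W_{r_1}\cdots W_{r_d})$.
\end{proof}

The theorem of \cite{AGRR} follows at once.

\begin{theorem}
\label{thm:main}
If $X$ and $Y$ are cospectral strongly regular graphs, then $\sq X$ and
$\sq Y$ are cospectral.
\end{theorem}

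\begin{proof}
The first sum in Theorem~\ref{thm:trace} is the same for $X$ and $Y$,
because they are cospectral. Each term of the second is the same by
Lemma~\ref{lem:srg}, because they have the same parameters.
\end{proof}

Theorem~\ref{thm:trace} may be read as inclusion--exclusion. We first let
the tokens ignore each other, and then correct for the times at which
they collide. The $xy$-entry of $W_r$ counts the ways for two labelled
tokens to get from a collision at $x$ to a collision at $y$ in $r$ moves.

As a check, take $X$ to be a triangle, so that $\sq X$ is a triangle too.
Here $W_1=0$, $W_2=4I+2A$ and $\tr W_4=108$. For $m=4$ the formula gives
$306-4\cdot108+2\cdot72=18$, which agrees with the eigenvalues
$2,-1,-1$.

\section{Further Cospectral Pairs}

It is also shown in \cite{AGRR} that the symmetric squares in
Theorem~\ref{thm:main} have cospectral complements. We prove this under a
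weaker hypothesis, which isolates the part of strong regularity that we
have used.

Call $X$ and $Y$ \textsl{equivalent} if there are spaces of $v\times v$
matrices $\cA$ and $\cA'$, each containing $I$ and $J$ and closed under
both products, and a linear bijection $\psi:\cA\to\cA'$ that preserves
both products and sends the adjacency matrix of $X$ to that of $Y$.
Strongly regular graphs with the same parameters are equivalent, by the
multiplication rules in Section~\ref{sec:prelim}. More generally, it is
well known that graphs not distinguished by the $2$-dimensional
Weisfeiler--Leman algorithm are equivalent \cite[Section~4.3]{DSZ}. So for
symmetric squares the next result lowers the dimension in \cite{AIP} from
four to two. (The method of \cite{AGRR} could also be adapted to prove
it.)

\begin{theorem}
If $X$ and $Y$ are equivalent, then $\sq X$ and $\sq Y$ are cospectral,
and so are their complements.
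\end{theorem}

\begin{proof}
The map $\psi$ fixes $I$ and $J$, these being the identities for the two
products. If the entries of $M$ sum to $s$ then $JMJ=sJ$, so $\psi$
preserves the sum of the entries. Applying this to $I\circ M$, we see that
it preserves traces. Hence $X$ and $Y$ are cospectral, the numbers
$\tr(W_{r_1}\cdots W_{r_d})$ agree for the two graphs, and
Theorem~\ref{thm:trace} gives the first claim.

The all-ones vector $\one$ on the vertices of $\sq X$ corresponds to the
matrix $J-I$. By Lemma~\ref{lem:B}, the entries of $(H-DH)^r(J-I)$ sum to
$2\,\one^TB^r\one$. This matrix is formed from $I$, $J$ and $A$ by
operations that $\psi$ preserves, so $\one^TB^r\one$ is the same for $X$
and $Y$. The complement of $\sq X$ has adjacency matrix
$\one\one^T-I-B$. When we multiply out a power of this, the trace of each
term is, up to sign, either some $\tr B^r$ or a product of numbers
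$\one^TB^r\one$. The second claim follows.
\end{proof}

\section{Variations}

Two analogues of the symmetric square are considered in \cite{AGRR}, one
based on the direct product and one on cyclic shifts of tuples. We treat
them together.

Let $Z$ be the $\ell$-th Cartesian power or the $\ell$-th direct power of
$X$, and let $G$ be any group of permutations of the $\ell$ coordinates.
Delete the constant tuples from $Z$. Let $B$ now be the matrix indexed by
the remaining orbits of $G$, whose $(O,O')$-entry is the number of
neighbours in $O'$ of a tuple in $O$.

Take $\cS$ to be the space of $G$-invariant real functions on $V(Z)$, and
let $H$ be the action of the adjacency matrix of $Z$ on $\cS$. Let $D$
keep the values of a function at the constant tuples and set the others
to zero. As before, $H-DH$ sends $\cS$ into the kernel of $D$ and acts
there as $B$. The expansion in Theorem~\ref{thm:trace} therefore applies,
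with $\tr H^m$ as its first sum, and with $W_r$ counting the walks of
length $r$ in $Z$ between constant tuples. Thus $W_r$ is
\[
\sum_{i_1+\cdots+i_\ell=r}\frac{r!}{i_1!\cdots i_\ell!}\,
   A^{i_1}\circ\cdots\circ A^{i_\ell}
\qquad\text{or}\qquad A^r\circ\cdots\circ A^r,
\]
for the Cartesian and direct powers respectively. Lemma~\ref{lem:srg}
applies to products of these matrices. Moreover, if $L$ conjugates $A$ to
the adjacency matrix of a cospectral graph, then $L^{\otimes\ell}$
commutes with $G$ and conjugates $H$ to the corresponding map for that
graph. So $\tr H^m$ depends only on the spectrum of $X$. We conclude that,
when $X$ is strongly regular, its parameters determine the spectrum
of $B$.

This argument says nothing about the symmetric cube, where all triples
with a repeated entry are deleted, and not only the constant ones.

\end{document}
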